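\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Gr{{\mathbf G}}
\def\E{\mathsf{E}}
\def\Ex{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Additive dimension via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short entropy proof that a finite subset $A$ of an abelian group with $|A+A|\le K|A|$ has no dissociated subset of size more than $2\log|A|+24\lceil K\rceil$. This bound is sharp up to a constant factor and strengthens a theorem of Schoen and Shkredov.
\end{abstract}

\section{Introduction}

A finite subset $\Lambda$ of an abelian group $\Gr$ is {\it dissociated} if its $2^{|\Lambda|}$ subset sums are distinct. The {\it additive dimension} $\dim(A)$ of a finite set $A\subseteq\Gr$ is the largest size of a dissociated subset of $A$. Our starting point is the following pair of results, due to Sanders \cite{sanders-log} and to Schoen and Shkredov \cite[Section 4]{ss}. In both, $|A|\ge2$.

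\begin{theorem}\label{t:sanders}
If $A,B\subseteq\Gr$ are finite and $|A+B|\le K|A|$, then $\dim(B)\ll K\log|A|$.
\end{theorem}

\begin{theorem}\label{t:ss}
If $A\subseteq\Gr$ is finite and $|A+A|\le K|A|$, then $\dim(A)\ll K\log|A|$ and
$$
\dim(A)\ll \log|A|+K(\log K)^8\log\log|A|\,.
$$
\end{theorem}

The second estimate of Theorem \ref{t:ss} is the difficult one. In \cite{ss} it is obtained by showing that the sumsets $kA$ grow polynomially, which leaves no room for a large dissociated set. The growth bound comes from Sanders' quasi-polynomial Bogolyubov--Ruzsa lemma \cite{sanders-br}, Chang's covering lemma and the Pl\"unnecke--Ruzsa inequality. The Bogolyubov--Ruzsa lemma has recently been sharpened \cite{fei,hkl}, but in this argument such improvements affect only the power of $\log K$.

We prove Theorem \ref{t:ss} without any of these tools, and in the stronger form
\begin{equation}\label{f:intro}
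\dim(A)\le 2\log|A|+24\lceil K\rceil\,,
\end{equation}
see Theorem \ref{t:main}. As in \cite{ss}, we play growth against dissociativity, but we measure growth by the entropy of a random sum. The one estimate we need (Lemma \ref{l:key}) follows from the symmetry of the summands and Jensen's inequality. Sections \ref{s:prelim} and \ref{s:doubling} contain the whole proof, and they assume only textbook properties of entropy.

The order $K+\log|A|$ cannot be improved, as Sanders observed in \cite[Section 4]{sanders-shkredov}. In $\F_p^n$ with $p$ fixed, an upper bound of this order follows from the Freiman--Ruzsa theorems of Green and Tao \cite{gt} and of Even-Zohar and Lovett \cite{el}. We have not found it in the literature for general groups.

Schoen and Shkredov also prove two theorems which find a large subset of dimension $O(K^{c}\log|A|)$, $c<1$, in a set of large energy. Section \ref{s:energy}, which is not needed for (\ref{f:intro}), gives a short proof of a statement containing both. In the last section we discuss sharpness and recover Theorem \ref{t:sanders}.

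\section{Notation}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and the constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute. We write $A(x)$ for the indicator function of a set $A$.

Every random variable takes finitely many values. We denote Shannon entropy by $H$ and mutual information by $I$. For independent $\Gr$-valued random variables $U$ and $V$ put
$$
\Delta(U;V)=H(U+V)-H(U)\,.
$$
This quantity depends only on the two distributions. A {\it fair bit} is a uniform random element of $\{0,1\}$.

\section{Preliminaries}\label{s:prelim}

We use the following standard facts \cite[Chapter 2]{ct}. Entropy is subadditive, is at most the logarithm of the size of the support, and does not increase under conditioning. Mutual information is given by
\begin{equation}\label{f:I}
I(V;W)=H(W)-H(W\,|\,V)=\sum_{v,w}\Prob(V=v,W=w)\log\frac{\Prob(W=w\,|\,V=v)}{\Prob(W=w)}\ge0\,.
\end{equation}
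It satisfies the {\it data processing inequality}: $I(V;W')\le I(V;W)$ if $W'$ is a function of $W$ and of a variable independent of $(V,W)$.

The next lemma is also well known. Part (ii) is the inequality of Kaimanovich and Vershik \cite{kv}, in the form given by Madiman \cite{madiman}.

\begin{lemma}\label{l:basic}
For independent $\Gr$-valued random variables $U,V,W,V_1,\dots,V_d$ we have

{\rm (i)} $\Delta(U;V)=I(V;U+V)\ge0$;

{\rm (ii)} $\Delta(U+W;V)\le\Delta(U;V)$;

{\rm (iii)} $H(V_1+\dots+V_d)\le H(U)+\sum_{i=1}^d\Delta(U;V_i)$.
\end{lemma}

\begin{proof}
Part (i) holds because $H(U+V\,|\,V)=H(U)$, and (ii) follows from (i) by data processing. By (i), the left side of (iii) is at most $H(U+V_1+\dots+V_d)$. Now add the $V_i$ to $U$ one at a time and apply (ii) at each step.
\end{proof}

\section{Dimension of sets with small doubling}\label{s:doubling}

We first show that adding one more term to a long random sum costs little entropy. The reason is that this term is hidden among many others with the same distribution.

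\begin{lemma}\label{l:key}
Let $A,B\subseteq\Gr$ be finite nonempty sets with $|A+B|\le(K+1)|A|$. Let $X$ be uniform on $A$, let $\xi$ be any $B$-valued random variable, and let $n\ge1$. Suppose that $U$ is a sum of independent random variables which include $n$ copies of $X$ and, in addition, $n-1$ copies of $\xi$. Then
$$
\Delta(U;\xi)\le\log\Big(1+\frac Kn\Big)\,.
$$
\end{lemma}

\begin{proof}
Take independent copies $X_1,\dots,X_n$ of $X$ and $\xi_1,\dots,\xi_n$ of $\xi$. Put $Z_i=X_i+\xi_i$, $Z=(Z_1,\dots,Z_n)$ and $S=Z_1+\dots+Z_n$. Let $p$ be the common distribution of the $Z_i$, and let $J$ be uniform on $[n]$ and independent of everything else. By symmetry, $(\xi_J,S)$ is distributed as $(\xi_n,S)$. So Lemma \ref{l:basic}(i),(ii) and data processing give
$$
\Delta(U;\xi)\le I(\xi_n;S)=I(\xi_J;S)\le I(\xi_J;Z)\,.
$$
Given $\xi_J=b$, the index $J$ is still uniform, whence
$$
\Prob(Z=z\,|\,\xi_J=b)=\frac1n\sum_{i=1}^n\frac{A(z_i-b)}{|A|}\prod_{k\ne i}p(z_k)\,.
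$$
Since $\Prob(Z=z)=\prod_kp(z_k)$, formula (\ref{f:I}) and Jensen's inequality yield
$$
I(\xi_J;Z)\le\log\Big(\frac1n\sum_{i=1}^n\Ex\,\frac{A(Z_i-\xi_J)}{|A|\,p(Z_i)}\Big)\,.
$$
Condition on $J=j$. For $i=j$ the numerator equals $1$, so the expectation is $|\supp p|/|A|\le|A+B|/|A|\le K+1$. For $i\ne j$ the variables $Z_i$ and $\xi_j$ are independent, so the expectation is $\Ex\sum_{z\in\supp p}A(z-\xi_j)/|A|\le1$. Thus the sum over $i$ is at most $K+n$.
\end{proof}

The random index is a standard device in information theory. The factor $1/n$ is the one in the inequality of Dembo, Kagan and Shepp \cite{dks} for the maximal correlation of partial sums, and related bounds are studied for shuffled messages \cite{scw}. What we add is the observation that the term $i=j$ is controlled by the size of a sumset.

\begin{theorem}\label{t:main}
Let $A\subseteq\Gr$ be a finite nonempty set with $|A+A|\le K|A|$. Then
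\begin{equation}\label{f:main1}
\dim(A)\le2\log|A|+24\lceil K\rceil\,,
\end{equation}
and moreover
\begin{equation}\label{f:main2}
\dim(A)\le\log|A|+O\Big(K\log\Big(2+\frac{\log|A|}{K}\Big)\Big)\,.
\end{equation}
\end{theorem}

\begin{proof}
Since $K\ge1$, we may round $K$ up to an integer. Let $\Lambda\subseteq A$ be a dissociated set of size $d\ge1$. Let $X$ be uniform on $A$, and let $\xi=\eps\mu$, where $\eps$ is a fair bit and $\mu$ is an independent uniform element of $\Lambda$.

Take independent fair bits $\eps_\lambda$, $\lambda\in\Lambda$. By dissociativity, $\sum_\lambda\eps_\lambda\lambda$ has entropy $d$. For any $U$ independent of these variables, the average of $H(U+\eps_\lambda\lambda)$ over $\lambda\in\Lambda$ equals $H(U+\xi\,|\,\mu)\le H(U+\xi)$. Hence, by Lemma \ref{l:basic}(iii),
\begin{equation}\label{f:diss}
d\le H(U)+d\,\Delta(U;\xi)\,.
\end{equation}

To choose $U$, take independent copies $X_j,X_j'$ of $X$ and $\xi_j$ of $\xi$, and put
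$$
U_0=X_0\,,\qquad U_j=U_{j-1}+X_j+X_j'+\xi_j\,.
$$
Both $X$ and $\xi$ take values in $B=A\cup\{0\}$, and $|A+B|\le(K+1)|A|$. So Lemma \ref{l:key} applies with either of them as the added term. The sum $U_{j-1}$ contains $j+(j-1)$ copies of $X$ and $j-1$ copies of $\xi$. Therefore each of the three additions leading from $U_{j-1}$ to $U_j$ raises the entropy by at most $\log(1+K/j)$, and for every $n\ge1$
$$
H(U_n)\le\log|A|+3\sum_{j=1}^n\log\Big(1+\frac Kj\Big)=\log|A|+3\log\binom{n+K}{K}\,.
$$
The same lemma gives $\Delta(U_n;\xi)\le\log(1+K/n)$. Thus (\ref{f:diss}) with $U=U_n$ becomes
\begin{equation}\label{f:master}
d\le\log|A|+3\log\binom{n+K}{K}+d\log\Big(1+\frac Kn\Big)\,.
\end{equation}
Take $n=3K$. As $\log(4/3)<1/2$ and $\binom{4K}{K}\le2^{4K}$, we get $d/2\le\log|A|+12K$, which is (\ref{f:main1}).

Now take $n=d$ in (\ref{f:master}). Using $\binom{d+K}{K}\le e^K(1+d/K)^K$ and $d\log(1+K/d)\le K\log e$, we obtain
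$$
d\le\log|A|+3K\log(1+d/K)+4K\log e\,.
$$
Inserting (\ref{f:main1}) on the right gives (\ref{f:main2}).
\end{proof}

Theorem \ref{t:ss} follows at once. It is trivial for $|A|\le3$, so let $|A|\ge4$. Then $\lceil K\rceil\ll K\log|A|$, which gives the first estimate. For the second, note that $\lceil K\rceil\ll\log|A|$ if $K<2$, and $\lceil K\rceil\ll K(\log K)^8\log\log|A|$ if $K\ge2$.

\section{Dimension of sets with large energy}\label{s:energy}

Put $r(x)=|A\cap(A+x)|$, $\E_s(A)=\sum_xr(x)^s$ and $\E(A)=\E_2(A)$. For a finitely supported function $f\ge0$ on $\Gr$ put
$$
m_f(x)=\sum_y\min\{f(y),f(y-x)\}\,.
$$
We need a weighted form of the theorem of Shkredov and Yekhanin \cite{sy} on the dimension of a set of popular differences.

\begin{lemma}\label{l:popular}
Let $f\ge0$ be finitely supported and not identically zero, and let $\delta>0$. Suppose that $m_f(x)\ge\delta\sum_yf(y)$ for all $x\in P$. Then every finite subset $B$ of a translate $a+P$ satisfies
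$$
\dim(B)\le\delta^{-1}\log\big((|B|+1)\,|\supp f|\big)\,.
$$
\end{lemma}

\begin{proof}
Normalize so that $\sum f=1$. Let $U$ have distribution $f$ and let $\eps$ be an independent fair bit. The binary entropy function is at least $2\min\{t,1-t\}$ at the point $t$, so $H(\eps\,|\,U+\eps x)\ge m_f(x)$. Hence for $x\in P$
$$
\Delta(U;\eps x)=I(\eps;U+\eps x)=1-H(\eps\,|\,U+\eps x)\le1-\delta\,.
$$
Let $\Lambda\subseteq B$ be dissociated, $|\Lambda|=d$, and take independent fair bits $\eps_\lambda$. The sum $\sum\eps_\lambda\lambda$ is determined by $\sum\eps_\lambda(\lambda-a)$ together with $\sum\eps_\lambda\in\{0,\dots,d\}$. By Lemma \ref{l:basic}(iii),
$$
d-\log(d+1)\le H\Big(\sum_\lambda\eps_\lambda(\lambda-a)\Big)\le\log|\supp f|+d(1-\delta)\,,
$$
and the lemma follows since $d\le|B|$.
\end{proof}

As in \cite{ss}, the next proof splits according to the size of a higher energy. The count of weighted triangles in the second case is borrowed from Shkredov's eigenvalue method \cite{shkredov}.

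\begin{theorem}\label{t:energy}
Let $A\subseteq\Gr$ be finite, $|A|\ge2$ and $\E(A)\ge|A|^3/K$. Then some $B\subseteq A$ satisfies
$$
|B|\gg|A|/K^{7/4}\qquad\mbox{and}\qquad\dim(B)\ll K^{3/4}\log|A|\,.
$$
\end{theorem}

\begin{proof}
Write $N=|A|$ and $\E=\E(A)$. Decreasing $K$, we may assume that $\E=N^3/K$, and then $K\ge1$. For every set $P$ we have $\sum_{a\in A}|A\cap(a+P)|=\sum_{x\in P}r(x)$. We shall take $B=A\cap(a+P)$ for the best $a$. So it suffices to find $P$ with $\sum_{x\in P}r(x)\gg N^2/K^{7/4}$ to which Lemma \ref{l:popular} applies with $\delta\gg K^{-3/4}$ and $|\supp f|\le N^2$.

Let $\tau=N/K^{3/4}$ and $Q=\{x: r(x)>\tau\}$. If $\sum_{x\in Q}r(x)\ge N^2/(2K^{7/4})$, take $P=Q$ and let $f$ be the indicator function of $A$. Otherwise, since $r\le N$, we have $\sum_Qr^2\le\E/2$ and $\sum_Qr^3\le\tau\E/2$. Let $g$ be equal to $r$ outside $Q$ and to $0$ on $Q$, and put $f=g^2$. Then
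$$
\E/2\le\sum_xf(x)\le\E\,,\qquad f\le\tau^2\,,\qquad\E_3(A)\le2\tau\E\,.
$$
We estimate the sum
$$
T=\sum_{a,b,c\in A}g(a-b)\,r(b-c)\,g(a-c)
$$
from both sides.

Consider the symmetric matrices $R=(r(a-b))$ and $M=(g(a-b))$, indexed by $a,b\in A$. Let $g_a$ be the rows of $M$ and let $\one$ be the all-ones vector. The matrix $R$ is positive semidefinite, being the Gram matrix of the indicator functions of the sets $A+a$. Also $\langle R\one,\one\rangle=\E$ and $\langle M\one,\one\rangle=\sum f\ge\E/2$. As $R\ge M\ge0$ entrywise, $\langle M\one,R\one\rangle\ge\|M\one\|^2\ge\E^2/(4N)$. Two applications of the Cauchy--Schwarz inequality now give
$$
T=\sum_a\langle Rg_a,g_a\rangle\ge\frac1{\E}\sum_a\langle g_a,R\one\rangle^2\ge\frac{\langle M\one,R\one\rangle^2}{N\E}\ge\frac{\E^3}{16N^3}\,.
$$

For the upper bound let $C(x,y)=|\{c\in A: c+x,\,c+y\in A\}|$. Then $\sum_{x,y}C(x,y)^2=\sum_{c,c'\in A}r(c-c')^2=\E_3(A)$. Substituting $x=b-c$ and $y=a-c$, we get $T=\sum_{x,y}C(x,y)r(x)g(y)g(y-x)$. By the Cauchy--Schwarz inequality,
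$$
T^2\le\E_3(A)\sum_xr(x)^2\sum_yf(y)f(y-x)\le2\tau^3\E\sum_xr(x)^2m_f(x)\,.
$$

Since $\E/(N^2\tau)=K^{-1/4}$, the two bounds together show that $\sum_xr(x)^2m_f(x)\ge2\delta\E^2$, where $\delta=2^{-10}K^{-3/4}$. Put $P=\{x: m_f(x)\ge\delta\E\}$. The terms with $x\notin P$ contribute at most $\delta\E^2$, and $m_f\le\E$ everywhere. Hence $\sum_Pr^2\ge\delta\E$, and so $\sum_Pr\ge\delta\E/N=2^{-10}N^2/K^{7/4}$. As $\sum f\le\E$ and $\supp f\subseteq A-A$, the set $P$ is as required.
\end{proof}

Under the same hypothesis, \cite[Section 5]{ss} obtains $|B|\gg|A|/K^{25/8}$ and $\dim(B)\ll K^{7/8}\log|A|$. It obtains $|B|\gg|A|/K^2$ and $\dim(B)\ll K^{3/4}\log|A|$ when $\E_{3/2}(A)=|A|^{5/2}/K^{1/2}$. Theorem \ref{t:energy} contains both results, because $\E_{3/2}(A)^2\le|A|^2\E(A)$ by the Cauchy--Schwarz inequality.

\section{Further remarks}

Both terms in (\ref{f:main1}) are needed. Let $v_1,\dots,v_k$ and $e_1,\dots,e_m$ be bases of $\F_2^k$ and $\Z^m$, and put $A=\F_2^k\times\{e_1,\dots,e_m\}$. Then $|A+A|=K|A|$ with $K=(m+1)/2$. The elements $(v_i,e_1)$ and $(0,e_j)$ form a dissociated set, so
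$$
\dim(A)\ge k+m=\log|A|+(2K-1)-\log(2K-1)\,.
$$

The proof of Theorem \ref{t:main} uses the hypothesis on $A+A$, rather than one on $A+\Lambda$, only to bound the cost of adding copies of $X$. Suppose merely that $|A+B|\le K|A|$, with $K$ an integer. Define $\xi$ as before from a dissociated subset of $B$, put $n=3K$, and let $U$ be the sum of $n$ copies of $X$ and $n-1$ copies of $\xi$, all independent. The copies of $X$ contribute at most $n\log|A|$ to $H(U)$. By Lemma \ref{l:key}, applied to $B\cup\{0\}$, the copies of $\xi$ add at most $\log\binom{4K}{K}\le4K$, and $\Delta(U;\xi)<1/2$. Then (\ref{f:diss}) gives $\dim(B)\le6K\log|A|+8K$, which is Theorem \ref{t:sanders}.

In this asymmetric setting no bound of the form $O(K+\log|A|)$ holds. Indeed, let $B$ be the standard basis of $\F_2^d$ and let $A$ be the Hamming ball of radius $\lfloor\sqrt d\rfloor$ about $0$. Then $|A+B|\ll\sqrt d\,|A|$ and $\log|A|\ll\sqrt d\log d$, while $\dim(B)=d$.

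\end{document}
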